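\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eH}{\varepsilon^{\mathrm H}}
\newcommand{\eL}{\varepsilon^{\mathrm L}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Derivative Discontinuity of the Kohn--Sham Potential]{The Derivative Discontinuity of the Exact Kohn--Sham Potential for Atoms and Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact Kohn--Sham potential of a Coulomb system jumps by a spatial constant when the electron number passes through an integer $N$, and that this constant is the fundamental gap minus the Kohn--Sham gap. This was predicted by Perdew, Parr, Levy and Balduz and by Sham and Schl\"uter. Provided that $N-1$, $N$ and $N+1$ electrons are bound, the result holds for all atoms in spherical ensembles, for all molecules with $N\le2$, and for every molecule whose $N$-electron density has a Kohn--Sham potential in $L^{3/2}+L^\infty$. The existence and the locally uniform convergence of the potentials at fractional electron number are part of the conclusion. For helium-like ions of large charge $Z$, the potentials vanish at infinity and the jump is $\frac{137}{729}Z+o(Z)$.
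\end{abstract}
\maketitle

\section{Introduction}

The Hamiltonian of $M$ electrons in the field of fixed nuclei of charges $Z_k>0$ is
\[
H_M=\sum_{i=1}^M\Bigl(-\frac12\Delta_i+V(x_i)\Bigr)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad V(x):=-\sum_k\frac{Z_k}{|x-R_k|},
\]
acting on $\bigwedge^ML^2(\R^3;\mathbb C^2)$. We speak of an atom if $V=-Z/|x|$. Let $E_M:=\inf\operatorname{spec}H_M$, $E_0:=0$, and let $I_M:=E_{M-1}-E_M$ be the ionization energy. We fix $N\ge1$ and always assume that
\begin{equation}\label{eq.bind}
I_M>0\quad\text{for all $M\ge1$ with $|M-N|\le1$.}
\end{equation}
These $E_M$ are then discrete eigenvalues by the HVZ theorem, and Zhislin's theorem gives \eqref{eq.bind} if $N<\sum_kZ_k$; see~\cite{Teschl}. For each such $M$ we fix a ground state, pure or mixed, with spin-summed density $\rho_M$, $\int\rho_M=M$. We put $\rho_0:=0$. For a fractional electron number $\nu=M+s\in(N-1,N+1)$, $0\le s<1$, we set as in~\cite{PPLB}
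\[
\rho_\nu:=(1-s)\rho_M+s\rho_{M+1},\qquad E_\nu:=(1-s)E_M+sE_{M+1}.
\]

Kohn--Sham theory represents $\rho_\nu$ by non-interacting electrons. All one-particle functions below are real. Let $v\in L^{3/2}_\loc(\R^3)$ be such that the form $\int(\frac12|\nabla\phi|^2+v\phi^2)$ is bounded below on $C_c^\infty$. The form is closable, by the IMS localization formula, and $h_v$ denotes the operator of its closure. We call $v$ a \emph{Kohn--Sham potential} for $\rho\in L^1$, with \emph{Fermi level} $\mu$, if $\int|v|\rho<\infty$ and $\rho$ is the density of an operator $\gamma$ on $L^2(\R^3)$ with $\Tr(-\Delta\gamma)<\infty$ and
\begin{equation}\label{eq.aufbau}
2\cdot\one(h_v<\mu)\le\gamma\le2\cdot\one(h_v\le\mu).
\end{equation}
Let $\nu=\int\rho$, and let $e_1\le e_2\le\cdots$ be the min-max values of $h_v$. Counting states shows that the possible Fermi levels form the interval $[\eH,\eL]$, where
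\[
\eH:=e_{\lceil\nu/2\rceil},\qquad\eL:=e_{\lfloor\nu/2\rfloor+1}
\]
are the highest occupied and lowest unoccupied levels. They coincide unless $\nu$ is an even integer. We write $v_\nu$, $\eH_\nu$, $\eL_\nu$ for the objects belonging to $\rho_\nu$, and we fix the additive constant by Janak's condition~\cite{Janak}
\begin{equation}\label{eq.janak}
\eH_\nu=-I_{\lceil\nu\rceil}.
\end{equation}
With $T[\rho]:=\inf\{\frac12\Tr(-\Delta\gamma)\colon0\le\gamma\le2,\ \rho_\gamma=\rho\}$, the exchange-correlation energy and potential are
\begin{align*}
E^\xc_\nu&:=E_\nu-T[\rho_\nu]-\int V\rho_\nu-\frac12\int\rho_\nu\,(\rho_\nu*|x|^{-1}),\\
v^\xc_\nu&:=v_\nu-V-\rho_\nu*|x|^{-1}.
\end{align*}

Perdew, Parr, Levy and Balduz~\cite{PPLB}, Perdew and Levy~\cite{PL}, and Sham and Schl\"uter~\cite{SS} predicted that $v^\xc_\nu\to v^\xc_N$ as $\nu\uparrow N$, whereas
\begin{equation}\label{eq.jump}
\lim_{\nu\downarrow N}v_\nu^\xc=v_N^\xc+\Delta_\xc,\qquad\Delta_\xc:=(I_N-I_{N+1})-(\eL_N-\eH_N).
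\end{equation}
This \emph{derivative discontinuity} is the standard explanation of why the Kohn--Sham gap $\eL_N-\eH_N$ differs from the fundamental gap $I_N-I_{N+1}$. The usual derivation assumes that the potentials $v_\nu$ exist, that they converge up to a constant, and that the added fraction of an electron enters the level $\eL_N$. None of this is evident, since $\rho_{N+1}/\rho_N$ is typically unbounded. Indeed, Zahariev and Wang~\cite{ZW} argued that $v^\xc$ has no discontinuity, and the existence of functional derivatives is among the open problems discussed in~\cite{Wr}.

For $N=1$ a single orbital suffices, so that $v_\nu$ equals $\Delta\sqrt{\rho_\nu}/(2\sqrt{\rho_\nu})$ up to a constant. This case was treated by Sagvolden and Perdew~\cite{SP}; see also~\cite{GS}. For larger $N$, the jump was observed numerically by Gould and Toulouse~\cite{GoTo}, and the accompanying plateau of $v_\nu$ was analyzed in~\cite{KHG}. Rigorous results on Kohn--Sham potentials are available on lattices~\cite{CCR}, on the one-dimensional torus~\cite{Sutter}, and near gapped potentials on closed manifolds~\cite{LWP}. In $\R^3$, a recent example~\cite{OAI} shows that a molecular density need not have a Kohn--Sham potential in Lieb's class $L^{3/2}+L^\infty$~\cite{Lieb}. We know of no proof of \eqref{eq.jump} for any Coulomb system with $N\ge2$.

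Our first theorem reduces the prediction to properties of the integer $N$ alone.

\begin{theorem}\label{thm.main}
Suppose that $\rho_N>0$ on $\R^3$.
\begin{enumerate}
\item For every $\nu\in(N-1,N+1)$, the density $\rho_\nu$ has exactly one Kohn--Sham potential satisfying \eqref{eq.janak}. The map $\nu\mapsto v^\xc_\nu$ takes values in $L^\infty_\loc(\R^3)$ and is continuous on $(N-1,N]$ and on $(N,N+1)$.
\item If $\eH_N=\eL_N$, or if $\int|v_N|\rho_{N+1}<\infty$, then \eqref{eq.jump} holds in $L^\infty_\loc(\R^3)$.
\item Put $\eps_+:=\eL_N$ and $\eps_-:=\eH_N$. If $\int|v_N|\rho_{N\pm1}<\infty$, then as $s\downarrow0$
\[
T[\rho_{N\pm s}]=T[\rho_N]-s\int(v_N-\eps_\pm)(\rho_{N\pm1}-\rho_N)+o(s).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.hyp}
We have $\rho_N>0$ on $\R^3$ and $\int|v_N|\rho_{N\pm1}<\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] the system is an atom, $N$ is arbitrary, and $\rho_N$ is radial;
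\item[(b)] the nuclei are arbitrary and $N\le2$;
\item[(c)] the nuclei and $N$ are arbitrary, and $\rho_N$ has a Kohn--Sham potential in $L^{3/2}+L^\infty$.
\end{enumerate}
\end{theorem}

Case (a) applies to every atom if we take the uniform mixture of its ground states. Case (c) is the usual hypothesis of Kohn--Sham theory. Together the two theorems give the prediction, for the potential and for the energy.

\begin{corollary}\label{cor.main}
In each of the cases \textup{(a)--(c)}, we have $v^\xc_{N-s}\to v^\xc_N$ and $v^\xc_{N+s}\to v_N^\xc+\Delta_\xc$ in $L^\infty_\loc$ as $s\downarrow0$. Moreover,
\begin{align*}
E^\xc_{N-s}-E^\xc_N&=\int v_N^\xc\,(\rho_{N-s}-\rho_N)+o(s),\\
E^\xc_{N+s}-E^\xc_N&=\int(v_N^\xc+\Delta_\xc)(\rho_{N+s}-\rho_N)+o(s).
\end{align*}
\end{corollary}

\begin{proof}
The limits are parts (1) and (2) of Theorem~\ref{thm.main}. For the expansions, insert part (3) into the definition of $E^\xc_\nu$, and use $\eH_N=-I_N$ and $\Delta_\xc=-I_{N+1}-\eL_N$.
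\end{proof}

\begin{remark}
We do not prove the conclusions of Theorem~\ref{thm.hyp} for an arbitrary molecule with $N\ge3$. For odd $N$, positivity of $\rho_N$ is all that \eqref{eq.jump} requires. Convexity of $M\mapsto E_M$ is never used.
\end{remark}

It is also customary to fix the constant in $v_\nu$ by requiring decay at infinity, and the ionization potential theorem~\cite{LPS,AvB} asserts that this agrees with \eqref{eq.janak}. For atoms we can compare the two conventions.

\begin{theorem}\label{thm.infty}
Consider an atom with radial $\rho_{N-1},\rho_N,\rho_{N+1}$. For each $\nu\in(N-1,N+1)$, the limit $\kappa_\nu:=-\lim_{r\to\infty}\rho_\nu'(r)/(2\rho_\nu(r))$ exists. It is constant between consecutive integers, and
\[
\lim_{|x|\to\infty}v_\nu(x)=\tfrac12\kappa_\nu^2-I_{\lceil\nu\rceil}.
\]
\end{theorem}

Thus the atomic potentials that vanish at infinity also jump by a constant. The two conventions agree exactly when the density decays at the rate given by the ionization energy. We do not prove this for all atoms, but we do so in the following closed-shell case, where we also show that the jump is not zero.

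\begin{theorem}\label{thm.He}
Consider an atom with $N=2$ and radial $\rho_3$. If $Z$ is large enough, then $v_\nu(x)\to0$ as $|x|\to\infty$ for every $\nu\in(1,3)$. As $Z\to\infty$,
\[
\Delta_\xc=\frac{137}{729}\,Z+o(Z).
\]
\end{theorem}

\begin{remark}
In particular, the limits $\nu\downarrow N$ and $|x|\to\infty$ do not commute, so $L^\infty_\loc$ cannot be replaced by $L^\infty$ in Corollary~\ref{cor.main}. The coefficient is the one suggested by formal first-order perturbation theory; cf.~\cite{GL}.
\end{remark}

The proofs are organized as follows.

In Section~\ref{sect.main} we divide the Kohn--Sham orbitals by $\sqrt\rho$. The quotients form a map into the unit sphere of $\ell^2$, and the Lagrange multiplier of this constraint is the Pauli potential of Levy and Ou-Yang~\cite{LO}. We construct the map by Ginzburg--Landau approximation. Sphere-valued maps play a similar role in eigenvalue optimization~\cite{KS,Vin}. The first component is positive, so the classical idea behind gradient estimates for harmonic maps into a hemisphere~\cite{HKW,Choi} gives local bounds that are uniform in $\nu$. These yield convergence up to a constant. We identify the constant by the convexity of $T$ and a one-sided estimate at infinity.

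Theorems~\ref{thm.hyp}, \ref{thm.infty} and~\ref{thm.He} are proved in Sections~\ref{sect.hyp}, \ref{sect.infty} and~\ref{sect.He}. They need information on the tails of fermionic densities, which is collected in Appendix~\ref{App}. There we use logarithmic convexity in the manner of Agmon and Nirenberg~\cite{AN} and Lavine's commutator inequality for repulsive forces~\cite{Lavine}. We also use a Schr\"odinger inequality that retains the spectral gap of the ion, as in \cite[Lemma~2.2]{CHO} and \cite[Lemmas~3.1 and~3.2]{Goto1}. Exponential lower bounds on spherical averages are studied in~\cite{FH,FHHS2,Goto2}. We need pointwise control of the logarithmic derivative, and we prove it directly.

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

We begin with the variational meaning of \eqref{eq.aufbau}.

\begin{lemma}\label{lem.var}
Let $v$ be a Kohn--Sham potential for $\rho$ with Fermi level $\mu$. If $\sigma\ge0$ and $\int(1+|v|)\sigma<\infty$, then
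\begin{equation}\label{eq.var}
T[\sigma]+\int(v-\mu)\sigma\ge T[\rho]+\int(v-\mu)\rho=-2\Tr(h_v-\mu)_-.
\end{equation}
If $\rho$ is positive and locally Lipschitz, then $v$ is unique up to a constant.
\end{lemma}

\begin{proof}
By cutting off and mollifying, every $\phi\in H^1$ with $\int|v|\phi^2<\infty$ lies in the form domain of $h_v$, and the form is given there by the usual integrals. Hence, if $0\le\gamma'\le2$ has density $\sigma$ and finite kinetic energy, then
\[
\tfrac12\Tr(-\Delta\gamma')+\int(v-\mu)\sigma=\Tr(h_v-\mu)\gamma'\ge-2\Tr(h_v-\mu)_-.
\]
Equality holds precisely when $\gamma'$ satisfies \eqref{eq.aufbau}. This proves \eqref{eq.var}. It also shows that the operators $\gamma$ in the definition of a Kohn--Sham potential are exactly the minimizers for $T[\rho]$.

Let $\tilde v$ be a second Kohn--Sham potential for $\rho$. The same $\gamma$ then satisfies \eqref{eq.aufbau} for $v$ and for $\tilde v$. Each eigenspace of $\gamma$ with nonzero eigenvalue is finite dimensional and invariant under $h_v$ and $h_{\tilde v}$, hence under multiplication by $v-\tilde v$. We can therefore write $\gamma=\sum_jf_j|\phi_j\rangle\langle\phi_j|$ with $f_j>0$ and $(v-\tilde v)\phi_j=c_j\phi_j$. It follows that
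\[
\rho\,\one(v-\tilde v=c_1)=\sum_{j\colon c_j=c_1}f_j\phi_j^2\in W^{1,1}(\R^3).
\]
The indicator function is thus in $W^{1,1}_\loc$, so it is constant. It is not zero, and so $v-\tilde v=c_1$.
\end{proof}

Let $F(x):=\sum_kZ_k|x-R_k|$. Eigenfunctions belonging to discrete eigenvalues of $H_M$ lie in $H^2$ and decay exponentially~\cite{Simon}. Fournais, Hoffmann-Ostenhof, Hoffmann-Ostenhof and S\o rensen~\cite{FHHS1} proved that their densities satisfy $e^{2F}\rho\in C^{1,1}_\loc(\R^3)$. Since $\rho_N>0$, the function $m_\nu:=\log(e^{2F}\rho_\nu)$ depends continuously on $\nu\in(N-1,N+1)$ in $W^{2,\infty}_\loc$.

For the rest of this section, $\nu$ ranges over a compact interval $\mathcal I\subset(N-1,N+1)$ with $N$ in its interior, and we often write $\rho=\rho_\nu$. Constants may depend on $\mathcal I$ but not on $\nu$, and a subscript $R$ indicates dependence on the ball $B_R$. Since $F$ is convex and belongs to $H^2_\loc$, we have $\log\rho\in H^2_\loc$ and
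\begin{equation}\label{eq.reg}
\rho\le Ce^{-c|x|}\ \text{ on }\R^3,\qquad|\log\rho|+|\nabla\log\rho|\le C_R,\quad\nabla^2\log\rho\le C_R\ \text{ on }B_R.
\end{equation}
Define
\begin{equation}\label{eq.q}
q_\nu:=\frac{\Delta\sqrt{\rho_\nu}}{2\sqrt{\rho_\nu}}=V+\frac14\Delta m_\nu+\frac18|\nabla m_\nu-2\nabla F|^2.
\end{equation}
Then $\nu\mapsto q_\nu-V$ is continuous in $L^\infty_\loc$. Also $\int|q_\nu|\rho<\infty$, because $\Delta\rho$ and $|\nabla\sqrt\rho|^2$ are integrable.

Let $\cL:=\Delta+\nabla\log\rho\cdot\nabla$. Consider a function $0\le P\in L^\infty_\loc$, a map $n=(n_j)\in H^1_\loc(\R^3;\ell^2)$ with $|n|\le1$, and numbers $a_1\ge a_2\ge\dots\ge0$. We say that $(P,n,a)$ is \emph{admissible} for $\rho$ if
\begin{gather}
\cL n_j=2(a_j-P)n_j\quad\text{for all }j,\label{eq.A1}\\
\int\rho\,(e\cdot n)^2\le2|e|^2\ \text{ for all }e\in\ell^2,\qquad\int\rho\,n_j^2=2\ \text{ if }a_j>0,\label{eq.A2}\\
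\int\rho\Bigl(\frac12|\nabla f|^2-Pf^2\Bigr)+\frac12\sum_ja_j\Bigl(\int\rho\,n_jf\Bigr)^2\ge0\label{eq.A3}
\end{gather}
for all Lipschitz functions $f$ of compact support. From \eqref{eq.A2} and $|n|\le1$ we get
\begin{equation}\label{eq.count}
a_j=0\quad\text{for }j>\nu/2.
\end{equation}
We seek admissible triples with $|n|=1$ and
\begin{equation}\label{eq.bounds}
\sum_ja_j+\int\rho P\le C,\qquad\|P\|_{L^\infty(B_R)}+\|n\|_{C^{1,1/2}(B_R;\ell^2)}\le C_R.
\end{equation}
For $\nu\le2$ we take $P=0$, $a=0$ and $n=(1,0,\dots)$. For $\nu>2$ we first relax the constraint $|n|=1$.

\begin{lemma}\label{lem.GL}
For $\nu>2$ and $t>0$ there is an admissible triple with $P=t(1-|n|^2)$, $a_1>0$, $n_1>0$, and
\[
\sum_ja_j+\int\rho\,(P+|\nabla n|^2)\le C,
\]
where $C$ is independent of $t$.
\end{lemma}

\begin{proof}
Let $L=-\cL/2$ be the operator on $L^2(\rho\,dx)$ associated with the form $\frac12\int\rho|\nabla f|^2$. Its form domain is the weighted Sobolev space, in which $C_c^\infty$ is dense. For a trace class operator $\Gamma=\sum_j|n_j\rangle\langle n_j|$ on $L^2(\rho\,dx)$, put $d_\Gamma:=|n|^2$. Then $\Tr L\Gamma=\frac12\int\rho|\nabla n|^2$. We minimize
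\[
\Tr L\Gamma+\frac t2\int\rho\,(1-d_\Gamma)^2\qquad\text{over }0\le\Gamma\le2.
\]
Along a minimizing sequence, $d_\Gamma$ is bounded in $L^2(\rho\,dx)$. Hence $(L+1)^{1/2}\Gamma(L+1)^{1/2}$ is bounded in trace norm, and a subsequence converges weak-$*$. By Rellich's theorem, $\chi(L+1)^{-1/2}$ is compact for every bounded $\chi$ of compact support. So the functions $d_\Gamma$ converge weakly to that of the limit. Both terms are lower semicontinuous, and the limit $\Gamma$ is a minimizer.

Let $\theta:=\min(1,1/|n|)$. Then $0\le\theta\Gamma\theta\le2$, and $|\nabla(\theta n)|\le|\nabla n|$ because $\theta n$ is the projection of $n$ onto the unit ball. Minimality therefore forces $|n|\le1$. Thus $P:=t(1-d_\Gamma)$ takes values in $[0,t]$.

Differentiating along segments gives $\Tr(L-P)\Gamma\le\Tr(L-P)\Gamma'$ for every finite rank $0\le\Gamma'\le2$ with range in $C_c^\infty$. Consequently
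\[
2\cdot\one(L-P<0)\le\Gamma\le2\cdot\one(L-P\le0).
\]
We may thus choose the $n_j$ to be orthogonal, with $(L-P)n_j=-a_jn_j$, padding with zeros if necessary. Then \eqref{eq.A1}--\eqref{eq.A3} hold, and \eqref{eq.A3} holds on the whole form domain.

If $P$ vanished identically, then $\Gamma$ would have trace $\nu>2$ and range in the one-dimensional space $\ker L$, which is impossible. Testing with $f=1$ therefore gives $a_1>0$. So $n_1$ is the ground state of $L-P$, and we take it positive.

Next we add the inequalities \eqref{eq.A3} for $f=\cos(k\cdot x)$ and $f=\sin(k\cdot x)$:
\[
\int\rho P\le\frac{\nu|k|^2}2+\frac12\sum_ja_j\Bigl|\int\rho\,n_je^{ik\cdot x}\Bigr|^2.
\]
We average over the ball $|k|\le K$ of volume $(2\pi)^3\|\rho\|_\infty$. Plancherel's theorem and \eqref{eq.A2} give $\int\rho P\le\nu K^2/2+\sum_ja_j$. On the other hand, the eigenvalue equations imply
\[
\frac12\int\rho|\nabla n|^2+2\sum_ja_j=\int\rho P|n|^2\le\int\rho P.
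\]
Hence $\sum_ja_j\le\nu K^2/2$, and the remaining bounds follow.
\end{proof}

The main local estimate rests on the positivity of $n_1$.

\begin{lemma}\label{lem.local}
The triples of Lemma~\ref{lem.GL} satisfy \eqref{eq.bounds} uniformly in $t$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\ell^2$ we have $|e\cdot n|\le1$ and $|\cL(e\cdot n)|\le2(a_1+P)$. We apply the interior $W^{2,6}$ estimate~\cite[Thm.~9.11]{GT} to $e\cdot n$ and take the supremum over $e$. This gives
\begin{equation}\label{eq.C1}
\|n\|_{C^{1,1/2}(B_R;\ell^2)}\le C_R\bigl(1+\|P\|_{L^\infty(B_{2R})}\bigr).
\end{equation}
It remains to bound $P$ locally. For fixed $t$, \eqref{eq.C1} shows that $P\in C^1$. Summing the interior $L^2$ estimates over $j$ gives $n\in H^2_\loc(\R^3;\ell^2)$, and then $n\in H^3_\loc$ because $\log\rho\in H^2_\loc$. This justifies the differentiations below.

Since $0<n_1\le1$ and $\int\rho n_1^2=2$, the decay in \eqref{eq.reg} gives $\int_{B_R}\rho n_1\ge1$ for all $R$ beyond a fixed radius. Moreover $\cL n_1\le2a_1n_1$. The weak Harnack inequality~\cite[Thm.~8.18]{GT} yields
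\begin{equation}\label{eq.n1}
n_1\ge c_R>0\quad\text{on }B_R.
\end{equation}

We differentiate \eqref{eq.A1} and use $\partial_iP=-2t\,n\cdot\partial_in$. On $B_R$ we obtain
\begin{align*}
\sum_i\partial_in\cdot\cL\partial_in&=2\sum_j(a_j-P)|\nabla n_j|^2+\frac{|\nabla P|^2}t-\sum_j\nabla n_j\cdot(\nabla^2\log\rho)\nabla n_j\\
&\ge-(2P+C_R)|\nabla n|^2.
\end{align*}
By Kato's inequality, $\cL|\nabla n|\ge-(2P+C_R)|\nabla n|$ weakly. The unknown function $P$ cancels in the inequality for $z:=|\nabla n|/n_1$:
\[
\operatorname{div}(\rho n_1^2\nabla z)=\rho\bigl(n_1\cL|\nabla n|-|\nabla n|\cL n_1\bigr)\ge-(C_R+2a_1)\rho n_1^2z.
\]
By \eqref{eq.n1} this inequality is uniformly elliptic on balls, and $z$ is bounded in $L^2_\loc$ by Lemma~\ref{lem.GL}. The local maximum principle~\cite[Thm.~8.17]{GT} gives $|\nabla n|\le C_R$ on $B_R$.

Finally, on $B_R$,
\[
\cL P=-t\cL|n|^2=4t\Bigl(P|n|^2-\frac12|\nabla n|^2-\sum_ja_jn_j^2\Bigr)\ge4t\,(c_R^2P-C_R).
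\]
So $(P-C_R/c_R^2)_+$ is a subsolution for $\cL$. Its supremum over $B_{R/2}$ is bounded by a constant times its integral over $B_R$, which is controlled by Lemma~\ref{lem.GL}.
\end{proof}

The next lemma will be used twice, first for $t\to\infty$ and then for limits in $\nu$.

\begin{lemma}\label{lem.compact}
Let $\nu_k\to\nu_*$ in $\mathcal I$. Suppose that $(P^k,n^k,a^k)$ is admissible for $\rho_{\nu_k}$, satisfies \eqref{eq.bounds}, and obeys $\int\rho_{\nu_k}(1-|n^k|^2)\to0$. Then there is an admissible triple $(P,n,a)$ for $\rho_{\nu_*}$, with $|n|=1$ and \eqref{eq.bounds}, such that $a^k\to a$ along a subsequence. If $|n^k|=1$ for all $k$, then also $P^k\to P$ locally uniformly along this subsequence.
\end{lemma}

\begin{proof}
By \eqref{eq.count}, $a_j^k=0$ for $j>N$. All hypotheses are therefore preserved if we apply a linear isometry to the components $(n_j^k)_{j>N}$. Let $(x_i)$ be a dense sequence in $\R^3$. By the Gram--Schmidt procedure we may arrange that $n^k(x_i)\in\R^{N+i}\subset\ell^2$ for all $i$ and $k$. A diagonal subsequence then converges at every $x_i$. By \eqref{eq.bounds} it converges in $C^1_\loc(\R^3;\ell^2)$ to a map $n$, and $|n|=1$.

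We may also assume that $a^k\to a$ and that $P^k\to P$ weak-$*$ in $L^\infty_\loc$. Now \eqref{eq.A1}, \eqref{eq.A3} and \eqref{eq.bounds} pass to the limit. So does \eqref{eq.A2}, by dominated convergence.

For any admissible triple with $|n|=1$, the identity $\cL|n|^2=0$ reads
\begin{equation}\label{eq.Pauli}
P=\frac12|\nabla n|^2+\sum_ja_jn_j^2.
\end{equation}
This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem.KS}
Let $(P,n,a)$ be admissible for $\rho_\nu$, with $|n|=1$ and \eqref{eq.bounds}. Then $w:=q_\nu-P$ is a Kohn--Sham potential for $\rho_\nu$ with Fermi level $0$. The negative spectrum of $h_w$, with multiplicity, consists of the nonzero numbers $-a_j$.
\end{lemma}

\begin{proof}
We have $w\in L^2_\loc$ and $\int|w|\rho<\infty$. Put $\phi_j:=\sqrt\rho\,n_j$ and $\gamma:=\sum_j|\phi_j\rangle\langle\phi_j|$. This operator has density $\rho$, and $\gamma\le2$ by \eqref{eq.A2}. Its kinetic energy is $\frac12\int(|\nabla\sqrt\rho|^2+\rho|\nabla n|^2)$, which is finite by \eqref{eq.Pauli}.

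The substitution $\phi=\sqrt\rho f$ turns \eqref{eq.A3} and \eqref{eq.A1} into
\[
h_w\ge-\frac12\sum_ja_j|\phi_j\rangle\langle\phi_j|,\qquad h_w\phi_j=-a_j\phi_j.
\]
By \eqref{eq.A2}, the functions $\phi_j/\sqrt2$ with $a_j>0$ are orthonormal. They therefore form a basis of the negative spectral subspace of $h_w$. All other $\phi_j$ lie in the kernel. This is \eqref{eq.aufbau} with $\mu=0$.
\end{proof}

Letting $t\to\infty$ at fixed $\nu$, we obtain for each $\nu\in\mathcal I$ an admissible triple with $|n|=1$ and \eqref{eq.bounds}. We denote the resulting potential by $w_\nu$. By Lemma~\ref{lem.var}, $v_\nu$ exists and is unique, and
\begin{equation}\label{eq.vw}
v_\nu=w_\nu-I_{\lceil\nu\rceil}\quad\text{for }\nu\ne N.
\end{equation}
Now let $\nu_k\to\nu_*$. By Lemmas~\ref{lem.compact} and~\ref{lem.KS} and the continuity of $q_\nu-V$, there is a subsequence along which
\begin{equation}\label{eq.conv}
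w_{\nu_k}-w_*\to0\ \text{ in }L^\infty_\loc,\qquad\Tr(h_{w_{\nu_k}})_-\to\Tr(h_{w_*})_-.
\end{equation}
Here $w_*$ is a Kohn--Sham potential for $\rho_{\nu_*}$ with Fermi level $0$. By uniqueness,
\begin{equation}\label{eq.mustar}
w_*=v_{\nu_*}-\mu_*\quad\text{for some }\mu_*\in[\eH_{\nu_*},\eL_{\nu_*}].
\end{equation}
We have to determine $\mu_*$ when $\nu_*=N$.

\begin{lemma}\label{lem.level}
Suppose that $\int|v_N|\rho_{N\pm1}<\infty$, and let $\nu_k=N\pm s_k$ with $s_k\downarrow0$ satisfy \eqref{eq.conv}. Then $\mu_*=\eps_\pm$, and
\[
D_k:=\frac{T[\rho_N]-T[\rho_{\nu_k}]}{s_k}\longrightarrow\int(v_N-\eps_\pm)(\rho_{N\pm1}-\rho_N).
\]
\end{lemma}

\begin{proof}
Write $\sigma:=\rho_{N\pm1}$, $\eta:=\sigma-\rho_N$ and $w_k:=w_{\nu_k}$. Both $\rho_N$ and $\sigma$ are bounded by multiples of $\rho_{\nu_k}=\rho_N+s_k\eta$, so they are integrable against $|w_k|$. We apply \eqref{eq.var} to $w_k$ with trial density $\rho_N$, and to $v_N$ with Fermi level $\eps_\pm$ and trial density $\rho_{\nu_k}$. This gives
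\begin{equation}\label{eq.sandwich}
\int w_k\eta\le D_k\le\int(v_N-\eps_\pm)\eta.
\end{equation}
In particular, $\liminf T[\rho_{\nu_k}]\ge T[\rho_N]$.

The convergence of $w_k$ is only local, but a one-sided bound on the tail suffices. Let $0\le\zeta\le1$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and put $\zeta_R:=\zeta(\cdot/R)$. By \eqref{eq.bounds} we have $h_{w_k}\ge-C$, whence
\[
\int w_k\zeta_R^2\sigma\ge-C\|\zeta_R\sqrt\sigma\|_{H^1}^2.
\]
The right side is independent of $k$ and tends to zero as $R\to\infty$. On the support of $1-\zeta_R^2$ we use \eqref{eq.conv}. Since $\int|w_*|\sigma<\infty$, we conclude that
\[
\liminf_{k\to\infty}\int w_k\sigma\ge\int w_*\sigma.
\]
Now $(1-s_k)\eta=\sigma-\rho_{\nu_k}$, so the identity in \eqref{eq.var} gives
\[
(1-s_k)\int w_k\eta=\int w_k\sigma+T[\rho_{\nu_k}]+2\Tr(h_{w_k})_-.
\]
Using \eqref{eq.conv} and the same identity for $w_*$, we find
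\[
\liminf_{k\to\infty}\int w_k\eta\ge\int w_*\sigma+T[\rho_N]+2\Tr(h_{w_*})_-=\int(v_N-\mu_*)\eta.
\]
Since $\int\eta=\pm1$, comparison with \eqref{eq.sandwich} shows that $\pm\mu_*\ge\pm\eps_\pm$. By \eqref{eq.mustar}, $\mu_*=\eps_\pm$. The two ends of \eqref{eq.sandwich} then have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Existence and uniqueness were shown above, and $v_\nu-V\in L^\infty_\loc$ by \eqref{eq.q}. The Hartree potential $\rho_\nu*|x|^{-1}$ is bounded and continuous in $\nu$ in the supremum norm. By \eqref{eq.vw}, it therefore suffices to identify $\mu_*$ for every sequence $\nu_k\ne N$ satisfying \eqref{eq.conv}.

If $\nu_*\ne N$, the interval in \eqref{eq.mustar} is a point. This gives continuity at $\nu_*$. If $\nu_k\uparrow N$, then $a_j^k=0$ for $j\ge\lceil N/2\rceil$ by \eqref{eq.count}, and the same holds in the limit. By Lemma~\ref{lem.KS}, $h_{w_*}$ has fewer than $\lceil N/2\rceil$ negative eigenvalues. Thus $\eH_N-\mu_*\ge0$, so $\mu_*=\eH_N=-I_N$. This proves (1).

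If $\nu_k\downarrow N$, then under either hypothesis of (2) we have $\mu_*=\eL_N$, by \eqref{eq.mustar} or Lemma~\ref{lem.level}. Hence $v_{\nu_k}-v_N\to-I_{N+1}-\eL_N=\Delta_\xc$. Part (3) is the second assertion of Lemma~\ref{lem.level}.
\end{proof}

\section{Proof of Theorem~\ref{thm.hyp}}\label{sect.hyp}

Cases (a) and (b) rest on the following criterion.

\begin{lemma}\label{lem.Lip}
If $\rho_N>0$ and $\nabla\log\rho_N\in L^\infty(\R^3)$, then $\int|v_N|\phi^2\le C\|\phi\|^2_{H^1}$ for all $\phi\in H^1(\R^3)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $\phi\in C_c^\infty$. With $b:=\nabla\log\rho_N$, integration by parts gives
\[
\int q_N\phi^2=\int\Bigl(\frac18|b|^2\phi^2-\frac12\phi\,b\cdot\nabla\phi\Bigr)\le C\|\phi\|_{H^1}^2.
\]
The Schr\"odinger inequality $(-\frac12\Delta+V+I_N)\sqrt{\rho_N}\le0$ of~\cite{HH} implies $q_N\ge V$. Hence $|q_N|\le q_N+2|V|$, and Hardy's inequality gives $\int|q_N|\phi^2\le C\|\phi\|^2_{H^1}$. Up to a constant, $v_N=q_N-P$ with $P\ge0$. Since $h_{v_N}$ is bounded below,
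\[
\int P\phi^2\le\int\Bigl(\frac12|\nabla\phi|^2+(q_N+C)\phi^2\Bigr)\le C\|\phi\|^2_{H^1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hyp}]
(a) Lemmas~\ref{lemA.pos} and~\ref{lemA.rate} show that $\rho_N$ is positive and that $\nabla\log\rho_N$ is bounded. We apply Lemma~\ref{lem.Lip} to $\phi=\sqrt{\rho_{N\pm1}}$.

(b) For $N\le2$, the spatial part $\psi$ of the ground state is the positive ground state without symmetry restriction. Put
\[
G:=-\sum_iF(x_i)+\frac12\sum_{i<j}|x_i-x_j|,\qquad u:=e^{-G}\psi.
\]
Then $\Delta u+2\nabla G\cdot\nabla u+(|\nabla G|^2+2E_N)u=0$, and $\nabla G$ is bounded. Harnack's inequality and the interior estimates~\cite[Thms.~8.20 and~9.11]{GT} on unit balls give $|\nabla u|\le Cu$. Thus
\begin{equation}\label{eq.gradpsi}
|\nabla\psi|\le C\psi\quad\text{on }\R^{3N}.
\end{equation}
Hence $\rho_N>0$ and $|\nabla\rho_N|\le C\rho_N$, and Lemma~\ref{lem.Lip} applies.

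(c) Let $v\in L^{3/2}+L^\infty$ be the given potential. It suffices to prove that $\rho_N>0$. Indeed, $v_N-v$ is then constant by Lemma~\ref{lem.var}, and $\rho_{N\pm1}\in L^1\cap L^3$.

Suppose that $\rho_N$ vanishes at a point, which we take as the origin. By \eqref{eq.aufbau}, some occupied orbital is a ground state of $h_v$. Its modulus $\phi$ is again a ground state, and $\phi^2\le C\rho_N\le C|x|$ near $0$. For $s>0$, the function $u_s:=\log(\phi+s)$ satisfies
\[
\Delta u_s+|\nabla u_s|^2=\frac{2(v-e_1)\phi}{\phi+s}\le Q:=2|v-e_1|\in L^{3/2}_\loc.
\]
As in~\cite{BP}, testing with the square of a cutoff function bounds $\nabla u_s$ in $L^2_\loc$ uniformly in $s$. Since $\phi\not\equiv0$, Poincar\'e's inequality gives $\log\phi\in L^1_\loc$. We can therefore choose an arbitrarily small $r_0$ such that $\log\phi$ has finite mean on the sphere of radius $r_0$. If $r_0$ is small enough, the spherical mean $\bar u_s$ obeys
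\[
4\pi r^2\,\bar u_s'(r)\le\int_{B_r}Q\le Cr\|Q\|_{L^{3/2}(B_r)}\le\pi r\qquad(r\le r_0).
\]
Integrating and letting $s\to0$, we see that the mean of $\log\phi$ on the sphere of radius $r$ is at least $\frac14\log r-C$. This contradicts $\log\phi\le\frac12\log r+C$ for small $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm.infty}}\label{sect.infty}

By Lemma~\ref{lemA.rate}, $\rho_M'/\rho_M\to-2\kappa_M$ and $\rho_M''/\rho_M\to4\kappa_M^2$ for the integers $M\ge1$ in question. For $M<\nu<M+1$, the corresponding ratios for $\rho_\nu$ are weighted averages of those for $\rho_M$ and $\rho_{M+1}$. If the two rates differ, the weight of the faster one tends to zero. So the same limits hold for $\rho_\nu$, with
\begin{equation}\label{eq.kappanu}
\kappa_\nu=\min(\kappa_M,\kappa_{M+1}),\qquad\kappa_0:=\infty.
\end{equation}
Fix $\nu$ and put $\kappa:=\kappa_\nu$, $U:=r\sqrt{\rho_\nu}$ and $y:=U'/U$. Then $y\to-\kappa<0$ and $q_\nu=U''/(2U)\to\kappa^2/2$.

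Let $(P,n,a)$ and $w=q_\nu-P$ be as in Lemma~\ref{lem.KS}, and let $a_*:=\min\{a_j\colon n_j\ne0\}$. The highest occupied level of $h_w$ is $-a_*$, so $v_\nu=w+a_*-I_{\lceil\nu\rceil}$. The theorem therefore reduces to the following statement.

\begin{lemma}
We have $P(x)\to a_*$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By uniqueness, every rotation of $w$ differs from $w$ by a constant, and taking spherical means shows that the constant is zero. So $w$ and $P$ are radial.

Suppose that some $n_j$ has a nonzero component of angular momentum $\ell\ge1$. This gives an eigenfunction of $h_w$ with nonpositive eigenvalue. Replacing its spherical harmonic by those of degree $\ell-1$ strictly lowers the energy, so $h_w$ has at least $2\ell-1$ negative eigenvalues. By \eqref{eq.count}, only finitely many $\ell$ occur.

We regard $n(r)$ as a unit vector in $L^2(S^2;\ell^2)$, with normalized surface measure. Let $\Lambda:=-\Delta_{S^2}$, which is bounded on the angular momenta that occur. With $B(r):=r^{-2}\Lambda+2\operatorname{diag}(a_j)$, equations \eqref{eq.A1} and \eqref{eq.Pauli} become
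\begin{equation}\label{eq.ode}
n''+2yn'=(B-2P)n,\qquad2P=\|n'\|^2+\langle n,Bn\rangle.
\end{equation}
Define $D:=\|n'\|^2-\langle n,Bn\rangle$. For large $r$ we have $y<0$, and since $\langle n,n'\rangle=0$,
\begin{equation}\label{eq.D}
D'=-4y\|n'\|^2+2r^{-3}\langle n,\Lambda n\rangle\ge-4y\|n'\|^2\ge-4yD.
\end{equation}
Thus $U^4D$ is eventually nondecreasing. If $D$ were positive at some large $r$, then $\|n'\|^2\ge D\ge cU^{-4}$ from there on. This contradicts $\int\rho|\nabla n|^2<\infty$.

Hence $D\le0$ for large $r$. It follows that $n'$ is bounded at infinity, and so are $P$ and $n''$ by \eqref{eq.ode}. By \eqref{eq.D}, $D$ increases to a limit and $\int^\infty\|n'\|^2dr<\infty$. Therefore $n'\to0$, and $P=\|n'\|^2-D/2$ has a limit $P_\infty$. By \eqref{eq.ode}, $P_\infty\ge a_*$.

Let $f(r)$ be a nonzero spherical harmonic coefficient of some $n_j$ with $a_j=a_*$. Both $f$ and $f'$ are bounded at infinity. The coefficients of the linear equation for $f$ converge to those of
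\[
f''-2\kappa f'+2(P_\infty-a_*)f=0.
\]
If $P_\infty>a_*$, both characteristic roots have positive real part. A quadratic Lyapunov function for the limiting system then shows that $|f|+|f'|$ grows exponentially. This contradiction proves $P_\infty=a_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm.He}}\label{sect.He}

In this section we measure lengths in units of $1/Z$ and energies in units of $Z^2$. With $\lambda:=1/Z$, the Hamiltonian becomes
\[
H_M=H_M^0+\lambda\sum_{i<j}|x_i-x_j|^{-1},\qquad H_M^0:=\sum_i\Bigl(-\frac12\Delta_i-\frac1{|x_i|}\Bigr).
\]
Let $\phi_{1s},\phi_{2s},\phi_{2p}$ be the hydrogen orbitals. The direct and exchange Coulomb integrals of these orbitals with $\phi_{1s}$ are (see, e.g.,~\cite{FG})
\[
J_{1s}=\tfrac58,\quad J_{2s}=\tfrac{17}{81},\quad J_{2p}=\tfrac{59}{243},\quad K_{2s}=\tfrac{16}{729},\quad K_{2p}=\tfrac{112}{6561}.
\]
The ground states of $H_3^0$ have two $1s$ electrons and one electron in the second shell. On this space the interaction is diagonal by symmetry, with eigenvalues $J_{1s}+2J_{2s}-K_{2s}<J_{1s}+2J_{2p}-K_{2p}$. Regular perturbation theory gives
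\begin{equation}\label{eq.energies}
E_1=-\tfrac12,\qquad E_2=-1+\tfrac58\lambda+O(\lambda^2),\qquad I_3=\tfrac18-\tfrac{290}{729}\lambda+O(\lambda^2).
\end{equation}

We first identify the decay rates.

\begin{lemma}\label{lem.IP}
For small $\lambda$ and $M=1,2,3$, we have $\kappa_M^2=2I_M$.
\end{lemma}

\begin{proof}
The case $M=1$ is explicit. Suppose that the claim fails for $M=2$ or $M=3$ along a sequence $\lambda\to0$. The spectral gap of $H_{M-1}$ tends to $3/8$. By Lemma~\ref{lemA.gap}, eventually $\kappa_2\ge1.3$ or $\kappa_3\ge0.9$, respectively.

Let $U$ be the normalized radial amplitude of $\rho_M$, as in Appendix~\ref{App}. In the present units, \eqref{eqA.y} holds with $Z$ replaced by $1$. It shows that $U$ decreases on $[19,\infty)$, so $U(20)\le1$. Integrating \eqref{eqA.y}, we get
\[
U(r)\le(r/20)^3e^{-\kappa_M(r-20)}\qquad(r\ge20).
\]
Along a subsequence, $U$ converges in $L^2$ to the radial amplitude $U_0$ of a ground state of $H_M^0$. For large $r$ we have $U_0\ge ce^{-r}$ if $M=2$, and $U_0\ge ce^{-r/2}$ if $M=3$. This contradicts the upper bound.
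\end{proof}

From now on $H_2$ acts on $L^2(\R^6)$ without symmetry restriction. Let $\psi_\lambda$ be its normalized positive ground state, so that $\psi_0=\phi_{1s}\otimes\phi_{1s}$.

\begin{lemma}\label{lem.Agmon}
We have $\|e^{3|x_1|/4}(\psi_\lambda-\psi_0)\|_{H^1}=O(\lambda)$.
\end{lemma}

\begin{proof}
The function $\xi:=\psi_\lambda-\psi_0$ is $O(\lambda)$ in $H^1$ and solves
\[
(H_2-E_2)\xi=S:=(E_2+1-\lambda|x_1-x_2|^{-1})\psi_0.
\]
Here $\|e^{3|x_1|/4}S\|=O(\lambda)$. Let $\beta:=\frac34\min(|x_1|,R)$ and $u:=e^\beta\xi$. Agmon's identity reads
\[
\langle u,(H_2-E_2-\tfrac12|\nabla\beta|^2)u\rangle=\langle u,e^\beta S\rangle.
\]
We use $H_2\ge-|x_1|^{-1}-\frac12$ and $\frac12-\frac9{32}>\frac15$, and we split the Coulomb term at $|x_1|=10$. For small $\lambda$ this gives
\[
\tfrac15\|u\|^2\le\int\frac{u^2}{|x_1|}+C\lambda\|u\|\le\tfrac1{10}\|u\|^2+C\lambda^2+C\lambda\|u\|.
\]
So $\|u\|=O(\lambda)$ uniformly in $R$. The same identity then gives $\|\nabla u\|=O(\lambda)$, and we let $R\to\infty$.
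\end{proof}

\begin{lemma}\label{lem.gap}
The Kohn--Sham gap $g:=\eL_2-\eH_2$ satisfies $g+E_2=-\frac58+\frac{17}{81}\lambda+o(\lambda)$.
\end{lemma}

\begin{proof}
Since $v_2-q_2$ is constant, $g$ is the infimum of $\frac12\int\rho_2|\nabla f|^2/\int\rho_2f^2$ over $f$ with $\int\rho_2f=0$. For such $f$ of finite energy, $\Theta:=f(x_1)\psi_\lambda$ lies in $H^1$ by \eqref{eq.gradpsi}. The ground state representation therefore gives
\begin{equation}\label{eq.gapvar}
g+E_2=\inf\{\langle\Theta,H_2\Theta\rangle\colon\Theta=f(x_1)\psi_\lambda,\ \Theta\perp\psi_\lambda,\ \|\Theta\|=1\}.
\end{equation}

For the upper bound, let $f_0:=\phi_{2s}/\phi_{1s}$, which is a multiple of $(2-r)e^{r/2}$. By Lemma~\ref{lem.Agmon}, $f_0(x_1)\psi_\lambda=\phi_{2s}\otimes\phi_{1s}+O(\lambda)$ in $H^1$. Orthogonality to $\psi_\lambda$ is achieved by subtracting a constant of size $O(\lambda)$ from $f_0$. Since $\phi_{2s}\otimes\phi_{1s}$ is an eigenfunction of $H_2^0$, the Rayleigh quotient is $-\frac58+J_{2s}\lambda+O(\lambda^2)$.

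For the lower bound, let $\Theta_\lambda$ attain the infimum in \eqref{eq.gapvar} up to $\lambda^2$. We have $\langle\Theta_\lambda,\psi_0\rangle=O(\lambda)$, and the second eigenvalue of $H^0_2$ is $-\frac58$. Hence
\[
-\tfrac58-O(\lambda^2)\le\langle\Theta_\lambda,H_2^0\Theta_\lambda\rangle\le-\tfrac58+O(\lambda).
\]
This eigenvalue is isolated and has finite multiplicity. So every sequence $\lambda\to0$ has a subsequence along which $\Theta_\lambda$ converges in $L^2$ to a normalized function $\chi\otimes\phi_{1s}+\phi_{1s}\otimes\chi'$, with $\chi,\chi'$ in the second shell. We may assume that $\Theta_\lambda$ and $\psi_\lambda$ converge almost everywhere. Since $\Theta_\lambda/\psi_\lambda$ does not depend on $x_2$, it follows that $\chi'=0$. Fatou's lemma now gives
\[
\liminf\int\frac{\Theta_\lambda^2}{|x_1-x_2|}\ge\int\chi^2\,(\phi_{1s}^2*|x|^{-1})\ge\min(J_{2s},J_{2p})=\tfrac{17}{81}.\qedhere
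\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.He}]
By \eqref{eq.energies}, $I_1>I_2>I_3$ for small $\lambda$. Lemma~\ref{lem.IP} and \eqref{eq.kappanu} give $\kappa_\nu^2=2I_{\lceil\nu\rceil}$ for $1<\nu<3$. So $v_\nu$ vanishes at infinity by Theorem~\ref{thm.infty}. Moreover, by \eqref{eq.energies} and Lemma~\ref{lem.gap},
\[
\Delta_\xc=E_1-I_3-(g+E_2)=\Bigl(\frac{290}{729}-\frac{17}{81}\Bigr)\lambda+o(\lambda)=\frac{137}{729}\lambda+o(\lambda).
\]
Multiplying by $Z^2$ restores the original units.
\end{proof}

\appendix
\section{Tails of radial ground state densities}\label{App}

Consider an atom with $I:=I_M>0$ and a ground state with radial density $\rho=\rho_M$. We represent a mixed state as a normalized eigenfunction $\psi$ with values in a finite-dimensional auxiliary space.

\begin{lemma}\label{lemA.pos}
We have $\rho>0$ on $\R^3$.
\end{lemma}

\begin{proof}
The spherical average of the density of an atomic fermionic ground state is positive for $r>0$ by~\cite{FHHS2}. We include an argument for the origin. Let $\psi_a$ be obtained from $\psi$ by translating all electrons by $a\in\R^3$. If $\rho(0)=0$, then Newton's theorem gives
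\[
\langle\psi_a,(H_M-E_M)\psi_a\rangle=Z\int_{|x|<|a|}\rho(x)\Bigl(\frac1{|x|}-\frac1{|a|}\Bigr)dx=o(|a|^2).
\]
As $E_M$ is isolated, the distance of $\psi_a$ from the ground eigenspace is $o(|a|)$. So the components of $\sum_i\nabla_i\psi$ belong to that space. Differentiating the Schr\"odinger equation away from the singularities, we obtain $(\sum_i\nabla V(x_i))\psi=0$. This forces $\psi=0$, a contradiction.
\end{proof}

Write $x_1=r\omega$, and regard $\Psi(r):=r\psi(r\omega,x_2,\dots,x_M)$ as a vector in the $L^2$ space of $\omega\in S^2$ and all remaining variables. Put
\[
U:=\|\Psi\|=(4\pi r^2\rho/M)^{1/2},\qquad y:=U'/U.
\]
With $\Lambda:=-\Delta_{S^2}$ and $W:=\sum_{j\ge2}|x_1-x_j|^{-1}$, the Schr\"odinger equation is
\begin{equation}\label{eqA.eq}
\frac12\Psi''=\Bigl(\frac\Lambda{2r^2}+H_{M-1}-E_M-\frac Zr+W\Bigr)\Psi.
\end{equation}
Since $UU''\ge\operatorname{Re}\langle\Psi,\Psi''\rangle$, it follows that
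\begin{equation}\label{eqA.sub}
\frac{U''}{2U}\ge I-\frac Zr+\frac{\langle\Psi,(H_{M-1}-E_{M-1})\Psi\rangle}{U^2}.
\end{equation}

\begin{lemma}\label{lemA.rate}
There is $\kappa_M\in[\sqrt{2I},\infty)$ such that $y\to-\kappa_M$ and $y'\to0$ as $r\to\infty$. Moreover,
\begin{equation}\label{eqA.y}
y(r)\le\min\Bigl\{-\sqrt I,\ -\kappa_M+\frac Z{\sqrt I\,r}\Bigr\}\qquad\text{for }r\ge2Z/I.
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge2Z/I$ we have $U''\ge IU$ by \eqref{eqA.sub}. So $f:=U'+\sqrt I\,U$ satisfies $f'\ge\sqrt I f$ there. Since $f\in L^2$, it cannot be positive. Thus $y\le-\sqrt I$.

Let $0\le\theta\in C_c^\infty(0,\infty)$, and let $G$ be the convex radial function with $G'(r)=\int_0^r\theta$. We test the Schr\"odinger equation with $\sum_i(\nabla G(x_i)\cdot\nabla_i+\frac12\Delta G(x_i))\psi\in H^1$ and integrate by parts. The result is
\begin{multline*}
\sum_i\int\Bigl(\overline{\nabla_i\psi}\cdot\nabla^2G(x_i)\nabla_i\psi-\frac14\Delta^2G(x_i)|\psi|^2-\frac{ZG'(|x_i|)}{|x_i|^2}|\psi|^2\Bigr)\\
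=-\sum_{i<j}\int\frac{(\nabla G(x_i)-\nabla G(x_j))\cdot(x_i-x_j)}{|x_i-x_j|^3}|\psi|^2.
\end{multline*}
The right side is nonpositive by convexity. As $\Delta^2G=\theta''+4\theta'/r$, we obtain
\[
\int_0^\infty\Bigl(\theta\,\|\Psi'-\Psi/r\|^2-\Bigl(\frac{\theta''}4+\frac{\theta'}r\Bigr)U^2+G'\Bigl(\frac{\|\Lambda^{1/2}\Psi\|^2}{r^3}-\frac{ZU^2}{r^2}\Bigr)\Bigr)dr\le0.
\]
Now $\|\Psi'-\Psi/r\|\ge|U'-U/r|$, and
\[
(U'-U/r)^2-\tfrac14(U^2)''+(U^2/r)'=-\tfrac12U^2y'.
\]
Since $\theta\ge0$ is arbitrary, we conclude that
\begin{equation}\label{eqA.convex}
y'(r)\ge\frac2{U(r)^2}\int_r^\infty\Bigl(\frac{\|\Lambda^{1/2}\Psi(s)\|^2}{s^3}-\frac{ZU(s)^2}{s^2}\Bigr)ds.
\end{equation}
For $s\ge r\ge2Z/I$ we have $U(s)\le U(r)e^{-\sqrt I(s-r)}$. So \eqref{eqA.convex} gives $y'\ge-Z/(\sqrt I\,r^2)$. The function $y-Z/(\sqrt I\,r)$ is therefore nondecreasing and bounded above. Calling its limit $-\kappa_M$, we get \eqref{eqA.y}.

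Fournais and S\o rensen~\cite{FS} proved that the density of an atomic eigenfunction satisfies $|\partial^\alpha\rho(x)|\le C_\alpha\int_{|x'-x|<1}\rho(x')\,dx'$ for $|x|\ge1$ and $|\alpha|\ge1$. Since $y$ is bounded at infinity, the right side is at most $C_\alpha\rho(x)$. Hence $y''$ is bounded at infinity, and the convergence of $y$ implies $y'\to0$. Thus $U''/U\to\kappa_M^2$, and \eqref{eqA.sub} gives $\kappa_M^2\ge2I$.
\end{proof}

The last lemma shows that the decay rate is either the ionization rate or larger than it by a definite amount.

\begin{lemma}\label{lemA.gap}
Let $M\ge2$ and $I_{M-1}>0$. Let $\delta>0$ be the distance from $E_{M-1}$ to the rest of the spectrum of $H_{M-1}$. Then either $\kappa_M^2=2I$ or $\kappa_M^2\ge2(I+\delta)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the ground eigenspace of $H_{M-1}$. By \eqref{eqA.sub},
\[
\frac{U''}{2U}\ge I-\frac Zr+\delta\Bigl(1-\frac{\|\Pi\Psi\|^2}{U^2}\Bigr).
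\]
Assume that $\kappa_M^2>2I$. It suffices to find a sequence $R\to\infty$ along which $\|\Pi\Psi(R)\|=o(U(R))$.

There is a sequence $R\to\infty$ with $\|\Lambda^{1/2}\Psi(R)\|=o(RU(R))$. Otherwise \eqref{eqA.convex} and the boundedness of $y$ would give $y'\ge c/r$ for large $r$, which is impossible.

Choose $\eps,k>0$ with $2I+\eps<k^2<\kappa_M^2$. For $r\ge R$ put $u(r):=\one(\Lambda\le\eps R^2)\,\Pi\Psi(r)$. We have $\|\Pi W\|\le C/r$. This follows from
\[
\frac{|x_1|}{|x_1-x_j|}\le1+\frac{|x_j|}{|x_1-x_j|},
\]
Hardy's inequality in $x_j$, and the exponential decay of the ground states of $H_{M-1}$. Projecting \eqref{eqA.eq}, we therefore obtain
\[
\|u''\|\le(2I+\eps)\|u\|+CU/R\qquad\text{on }[R,\infty).
\]
If $R$ is large, then $U(s)\le U(r)e^{-k(s-r)}$ for $s\ge r\ge R$. Since $u$ and $u''$ decay exponentially, $u(r)=\int_r^\infty(s-r)u''(s)\,ds$. So $p:=\sup_{r\ge R}\|u\|/U\le1$ satisfies
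\[
k^2p\le(2I+\eps)p+C/R,
\]
and hence $p=O(1/R)$. Along the chosen sequence,
\[
\|\Pi\Psi(R)\|^2\le\|u(R)\|^2+\frac{\|\Lambda^{1/2}\Psi(R)\|^2}{\eps R^2}=o(U(R)^2).\qedhere
\]
\end{proof}

\end{document}
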